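# Short proofs on edges not covered by monochromatic bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three theorems of Zhu, Győri, He, Lv, Salia, Tompkins and Varga on edges that lie in no monochromatic copy of a fixed graph. One lemma gives their bound for bipartite graphs with a tail, and reduces their theorem on spiders and double brooms to simple counting. A separate argument gives their multicolour theorem for paths. Each theorem is obtained in a stronger form.

## 1. Introduction

Given an edge-colouring of $K_n$ and a graph $H$, call an edge *NIM* if it lies in no monochromatic copy of $H$. Let $N$ be the graph of NIM edges. Each colour class of $N$ is $H$-free. Let $f_r(n,H)$ be the maximum of $e(N)$ over all $r$-colourings, and write $f=f_2$. Taking an extremal $H$-free graph as one colour class shows that $f(n,H)\ge \mathrm{ex}(n,H)$.

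Keevash and Sudakov [5] proved equality, for large $n$, when $H$ is edge-critical or $C_4$, and asked whether it always holds. Ma [7] and Liu, Pikhurko and Sharifzadeh [6] proved it for further bipartite graphs containing cycles. It is also shown in [6] that $f(n,H)=\mathrm{ex}(n,H)+O(1)$ for all bipartite $H$, and that $f_r(n,T)=(r-1)\,\mathrm{ex}(n,T)+O(1)$ for trees $T$. Zhu et al. [8] obtained three sharp results, which we reprove. I know of no earlier proofs of them besides those in [8].

A *spider* is a union of paths, its *legs*, that share one end and are otherwise disjoint. A *double broom* is a path $p_1\dots p_t$, its *spine*, with $s_1$ leaves attached to $p_1$ and $s_2\ge s_1$ leaves attached to $p_t$. A *tail* is a path $v_0v_1v_2$ with $\deg v_1=2$ and $\deg v_2=1$. The path on $\ell$ vertices is $P_\ell$.

**Theorem A.** *If $T$ is a spider or a double broom, then $f(n,T)=\mathrm{ex}(n,T)$ for all large $n$.*

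In [8], double brooms are required to have $s_1<s_2$. The case $s_1=s_2$ is mentioned there without proof.

**Theorem B.** *Let $H$ be bipartite with classes $A$ and $B$. If $H$ has a tail, or $B$ contains a leaf, then for all large $n$,*
$$f(n,H)\le \mathrm{ex}(n,H)+\binom{|A|-1}{2}.$$
*For each even $a\ge6$, equality holds for some $H$ with a tail and $|A|=|B|=a$.*

The tail case is in [8]. The leaf case also covers every forest with an edge.

**Theorem C.** *For $r,k\ge2$ and $n\ge r^3k^2$,*
$$f_r(n,P_{2k})\le (r-1)\,\mathrm{ex}(n,P_{2k})+(r-1)(k-1)^2 .$$
*Equality holds if $r=2k$, the number $2k-1$ is a prime power, and $n\equiv k-1$ or $k \pmod{2k-1}$.*

For $r=2k$ the last term equals $(k-1)\binom{2k-1}{2}$. This case is proved in [8] for $n\ge(2k)^{2k^2}$, with equality when $2k-1$ is prime. Our threshold is $8k^5$. The case $k=1$ is trivial for all $n$, since both sides vanish.

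**What is simpler.**

- One lemma replaces the two separate structural arguments that [8] uses for Theorems A and B. The bound in Theorem B follows from it immediately.
- For spiders, averaging over the legs replaces the parity-dependent rerouting.
- For double brooms, sliding a window along a path replaces the most involved case. No optimal colouring or recolouring is needed.
- For Theorem C, one $k$-core per colour replaces both the iterated extraction of complete bipartite graphs and the numerical lemma on Turán numbers.

From [8] we keep the idea of splitting the vertices according to a large monochromatic clique and linking through common neighbours. The degree bound in Case 2 of Section 3.2 and both extremal constructions also come from there.

**Tools.** We use Ramsey's theorem and the Erdős–Gallai theorem [2], which states that $\mathrm{ex}(n,P_\ell)\le(\ell-2)n/2$ for $\ell\ge2$. If $T$ is a tree on $h\ge2$ vertices and $b$ is the remainder of $n$ modulo $h-1$, then disjoint copies of $K_{h-1}$ and one $K_b$ give
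$$\mathrm{ex}(n,T)\ge \frac{(h-2)n-b(h-1-b)}2. \tag{1}$$
Faudree and Schelp [3] showed that (1) is an equality for paths. We need this only for the equality statement of Theorem C.

## 2. The lemma, and the bound in Theorem B

Let $H$ be as in Theorem B, with $h$ vertices. Move any isolated vertices into $B$, which only strengthens the bound, and put $a=|A|$. Colour $K_n$ red and blue, with $n$ large. If $N$ is $H$-free, then $e(N)\le\mathrm{ex}(n,H)$. So **assume that $N$ contains a copy $H'$ of $H$**. This copy uses both colours.

By Ramsey's theorem we may assume that there is a blue clique $K$ of order $h^2$. Fix a blue NIM edge $uv$. Let $Y$ be the set of vertices that lie in a blue $K_h$, and let $X$ be the set of all other vertices.

**(F1)** *Every blue NIM edge has both ends in $X$. In particular, $u,v\in X$.*

Indeed, $H$ has a leaf, so any blue edge meeting a blue $K_h$ is a pendant edge of a blue $H$.

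**(F2)** *Any set of at most $h$ vertices of $X$ has at least $2h$ common red neighbours in $K$.*

Indeed, each vertex of $X$ has at most $h-2$ blue neighbours in $K$.

**Lemma.** $|X|<a$.

*Proof.* Suppose that $|X|\ge a$. By (F2), every injection $A\to X$ extends to a red copy of $H$ with $B$ inside $K$, avoiding any $h$ prescribed vertices of $K$. We claim:

$(*)$ *A red edge $xz$ with $x\in X$ and $|X\setminus\{z\}|\ge a$ is not NIM.*

If $B$ contains a leaf, map $A$ into $X\setminus\{z\}$ with the neighbour of that leaf at $x$. Extend avoiding $z$, and move the leaf to $z$. This is the only case needed for Theorem A.

Otherwise $H$ has a tail with $v_0,v_2\in A$. We first check that $z$ has a red neighbour $w\ne x$. If not, $K\cup\{z\}$ is a blue clique, so $z\ne u,v$. Assuming by symmetry that $u\neq x$, the path $zuv$ is then the tail of a blue $H$, although $uv$ is NIM. So $w$ exists. Map $A$ into $X\setminus\{z\}$ with $v_0$ at $x$, and with $v_2$ at $w$ if $w\in X$. Extend with $B$ avoiding $z$ and $w$, and move $v_1,v_2$ to $z,w$. This proves $(*)$.

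By (F1) and $(*)$, no NIM edge joins $X$ to $Y$. A nontrivial component of $H'$ inside $Y$ would be red. We could then embed the other components disjointly from it between $X$ and $K$, obtaining a red $H$ with a NIM edge. Hence all edges of $H'$ lie inside $X$.

These edges cover more than $a$ vertices, so $|X|>a$. Now $(*)$ shows that $H'$ is entirely blue, a contradiction. ∎

There are therefore at most $\binom{a-1}2$ blue NIM edges. There are at most $\mathrm{ex}(n,H)$ red ones. **This proves the bound in Theorem B.** Sharpness is proved in Section 5.

## 3. Proof of Theorem A

Let $T$ have $h$ vertices and classes $A,B$, with $a=|A|\le|B|$. The degrees in $B$ sum to $h-1<2|B|$, so $B$ contains a leaf and Section 2 applies. We may thus assume that $N$ contains a copy $T'$ of $T$, and that $m=|X|$ satisfies
$$2\le m<a\le h/2 .$$
Call a common red neighbour of $X$ *fresh* if it is not yet in use. No construction below uses more than $2h$ vertices, so (F2) always supplies a fresh vertex.

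### 3.1 Spiders

The blue edges of $T'$ form a forest inside $X$, so there are at most $m-1<(h-1)/2$ of them. Hence some leg, of length $\ell$ say, has fewer than $\ell/2$ blue edges.

Subdivide every blue edge of $T'$ by a fresh vertex, and then trim each leg back to its original length. The result is a red copy of $T$. The chosen leg received fewer than $\ell$ new edges, so it still contains an edge of $T'$. That edge is NIM, a contradiction. ∎

### 3.2 Double brooms with $s_1<s_2$

Write $s=s_1$ and $d=t/2+s-1$. We may assume that $s,t\ge2$, since otherwise $T$ is a spider. As $d\le (h-3)/2$, by (1) it suffices to prove that $e(N)\le dn+O(1)$.

**(F3)** *Each of $u,v$ has at most $s-1$ blue neighbours in $Y$.*

Indeed, suppose that $u$ has blue neighbours $y_1,\dots,y_s\in Y$. Put $p_1$ at $u$ with leaves $v,y_2,\dots,y_s$. Put $p_2$ at $y_1$, and put the rest of $T$ on unused vertices of a blue $K_h$ containing $y_1$. This blue copy contains $uv$, a contradiction.

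A *chain* through $j$ vertices of $X$ is a red path on $2j-1$ vertices, obtained by inserting fresh vertices between consecutive ones.

**Case 1: $2m\le t$.** Put $q=t-2m+2\ge2$. Call a path $y_1\dots y_q$ in $N[Y]$ *good* if $uy_1$ and $y_qv$ are red. Given a good path, put $u$ before it, and after it put a chain through $X\setminus\{u\}$ starting at $v$. This is a red path on $1+q+(2m-3)=t$ vertices, with both ends in $X$. Adding fresh leaves gives a red $T$ with a NIM edge. So there is no good path.

A path on $q+2s-2$ vertices in $N[Y]$ would have $2s-1$ windows of $q$ consecutive vertices. By (F3), at most $2(s-1)$ of them could fail to be good. Hence $N[Y]$ has no such path, and Erdős–Gallai gives
$$e(N)\le mn+\frac{q+2s-4}{2}\,n=dn .$$

**Case 2: $2m>t$.** If $t$ were odd, $\{p_1,p_3,\dots,p_t\}$ would be a class of $T$, giving $a\le(t+1)/2\le m$. So $t$ is even. We claim:

$(**)$ *Every $y\in Y$ with a red neighbour in $X$ has degree at most $d$ in $N$.*

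Choose $X'\subseteq X$ of size $t/2$ containing that neighbour. If the claim fails, $y$ has $s$ NIM edges to vertices outside $X'$, and these edges are red by (F1). Use them as the pendant edges at $p_1=y$. Continue the spine by a chain through $X'$, starting at the red neighbour of $y$, and add fresh leaves at its end. This red $T$ contains NIM edges, a contradiction.

By (F3), $(**)$ applies to all but at most $m+s-1$ vertices. So $e(N)\le dn+O(1)$. ∎

This completes the theorem as stated in [8].

### 3.3 The additional case $s_1=s_2$

We keep the notation of Section 3.2. Now $h=2d+2$, so we need slightly sharper counts.

Suppose that $2m\ge t$. Then $t$ is even and $(**)$ holds, by the same proof. Let $Y_0$ be the set of vertices of $Y$ with no red neighbour in $X$. Both $X$ and $Y_0$ have at most $d$ vertices, and no NIM edge joins them. Together with $(**)$, this shows that every nonempty subgraph of $N$ has a vertex of degree at most $d$. Hence, by (1),
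$$e(N)\le dn-\binom{d+1}2\le\mathrm{ex}(n,T).$$

Suppose that $2m<t$, so that $t\ge5$ and $q\ge3$. There is no blue path $yuvy'$ with $y,y'\in Y$. Such a path could begin the spine of a blue $T$, completed in blue copies of $K_h$ at $y$ and $y'$. So either one of $u,v$ has no blue neighbour in $Y$, or they have the same unique blue neighbour there.

In the first case, at most $s-1$ windows of a path in $N[Y]$ fail to be good. In the second, two consecutive windows cannot both fail, since their four ends are distinct. Either way $N[Y]$ has no path on $q+s-1$ vertices. Hence $e(N)\le(t+s-1)n/2\le(h-3)n/2$, which suffices by (1). ∎

## 4. Proof of Theorem C

Write $E=\mathrm{ex}(n,P_{2k})$. By (1), $E\ge(k-1)n-\binom k2\ge(k-1)(n-k)$. We use the following instance of Pósa rotation.

**(R)** *If $y$ is an end of a $P_{2k}$ of colour $i$, then no edge $yw$ of colour $i$ is NIM.*

Let the path be $y_1\dots y_{2k}$ with $y_1=y$. If $w$ is not on it, use $wy_1\dots y_{2k-1}$. If $w=y_j$, use $y_{j-1}\dots y_1y_j\dots y_{2k}$.

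**Upper bound.** Let the colours be $0,\dots,r-1$, and let $e_i$ count the NIM edges of colour $i$. Some colour, say $0$, has average degree at least $(n-1)/r$. By Erdős–Gallai it contains a path whose vertex set $X$ satisfies $|X|\ge n/r\ge r^2k^2\ge4k$.

Let $Y$ be the set of vertices incident with NIM edges of colour $0$. Every vertex in $X$, or joined to $X$ in colour $0$, is an end of a $P_{2k}$ of colour $0$. By (R), the sets $X$ and $Y$ are disjoint and no edge between them has colour $0$.

For $i\ge1$, let $G_i$ be the bipartite graph of colour-$i$ edges between $X$ and $Y$. Let $C_i$ be its *$k$-core*, the union of all its subgraphs of minimum degree at least $k$. Put $Y_i=V(C_i)\cap Y$. Since $C_i$ is bipartite, a $P_{2k}$ can be grown greedily from any of its vertices. By (R), the NIM edges of colour $i$ avoid $V(C_i)$. It follows that
$$e_i\le E-(k-1)|Y_i|. \tag{2}$$
This is trivial if $Y_i$ is empty. Otherwise $C_i$ has at least $k$ vertices in $X$, and Erdős–Gallai gives $e_i\le(k-1)(n-k-|Y_i|)$.

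Put $c=(r-1)(k-1)$. At most $c$ vertices of $Y$ lie in no $Y_i$. For suppose that $S$ consists of $c+1$ such vertices. Each $G_i[X\cup S]$ has an empty $k$-core, so it has at most $(k-1)|X\cup S|$ edges. Summing over $i$ gives
$$(c+1)|X|\le c(|X|+c+1).$$
Thus $|X|\le c(c+1)<r^2k^2$, a contradiction.

By Erdős–Gallai, $e_0\le(k-1)|Y|\le(k-1)\big(c+\sum_i|Y_i|\big)$. Adding (2) for all $i\geq1$ gives $e(N)\le(r-1)E+(k-1)c$, as required.

**Equality.** We phrase the construction of [8] geometrically. Let $q=2k-1$ be a prime power, and identify $q^2$ of the vertices with the affine plane $\mathbb F_q^2$. Number its parallel classes $0,\dots,q$, and colour each pair of points by the class of its line.

Let $Z$ be the union of $k-1$ lines of class $0$, and fix a point outside $Z$. For $1\le i\le q$, let $L_i$ be the line of class $i$ through this point. The sets $L_i\cap Z$ have size $k-1$ and partition $Z$. Join $L_i\cap Z$ in colour $i$ to all vertices outside the plane. Recolour the pairs inside each $L_i\setminus Z$ with colour $0$, and give colour $0$ to all pairs not yet coloured.

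Each colour $i\ge1$ now consists of $q-1$ copies of $K_q$ and one further component, a $K_{k-1}$ joined completely to an independent set. This graph is $P_{2k}$-free and has $(k-1)n-\binom k2$ edges. By Faudree–Schelp, this number equals $E$ when $n\equiv k-1$ or $k\pmod q$. In colour $0$, the $k-1$ lines forming $Z$ are components. They supply another $(k-1)\binom q2=q(k-1)^2$ NIM edges. ∎

## 5. Sharpness in Theorem B

Let $k\ge3$, and let $D$ be the double star whose two centres have degree $k$. Let $H$ be the disjoint union of $D$ and $P_{2k}$. It has a tail, and $|A|=|B|=2k$.

Colour a spanning $K_{2k-1,\,n-2k+1}$ red and all other edges blue. The red graph is $H$-free, and the blue component $K_{2k-1}$ is too small to contain either component of $H$. So
$$f(n,H)\ge(2k-1)(n-2k+1)+\binom{2k-1}2 .$$
It remains to show that $\mathrm{ex}(n,H)\le(2k-1)(n-2k+1)$ for large $n$. In [8] this is quoted from Bushaw and Kettle [1]. For completeness we prove it directly, using their idea of sets with many common neighbours.

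First, $\mathrm{ex}(n,D)\le(k-1)n$ for all $n$. In a graph with more edges, repeatedly delete vertices of degree less than $k$. What remains has minimum degree at least $k$ and a vertex of degree at least $2k-1$. That vertex and any neighbour are the centres of a copy of $D$.

Let $G$ be $H$-free with $e(G)\ge(2k-1)(n-2k+1)$. Call a set *rich* if it has at least $4k$ common neighbours. A set of bounded size that meets at least $jn-O(1)$ edges contains a rich $j$-set. Otherwise all but $O(1)$ vertices would have fewer than $j$ neighbours in it.

By Erdős–Gallai, $G$ contains a $P_{2k}$. Deleting its vertices leaves a $D$-free graph, so they include a rich $k$-set $U$. A rich $k$-set lies on a $P_{2k}$ avoiding any $2k$ other vertices, so $G-U$ is $D$-free. Consequently $U$ meets $kn-O(1)$ edges, and its common neighbourhood $W$ contains all but $O(1)$ vertices. Also $e(G-U)\ge(k-1)n-O(1)$, so some $y\in W$ has $k-1$ neighbours outside $U$.

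Let $S$ consist of $y$ and these neighbours. Then $S$ and one vertex of $U$ extend to a copy of $D$. An edge of $G-(U\cup S)$ meeting $W$ would extend, through the other $k-1$ vertices of $U$, to a $P_{2k}$. The two extensions could be chosen disjoint, so there is no such edge. Hence all but $O(1)$ edges meet $U\cup S$, and $U\cup S$ contains a rich $(2k-1)$-set $Z$.

Every copy of $D$ uses at least $k$ vertices of $Z$, since otherwise the unused ones would give a disjoint $P_{2k}$. So $G-Z$ is $D$-free. Also $Z$ is independent, since $k\ge3$ and an edge inside $Z$ could join the centres of a copy of $D$ with all leaves outside $Z$. Finally, a vertex with neighbours both in and outside $Z$ has degree less than $k$. Otherwise it and a neighbour in $Z$ would be the centres of a copy of $D$ using at most $k-1$ vertices of $Z$.

Thus each vertex with a neighbour in $Z$ has degree at most $2k-1$. The other vertices outside $Z$ span at most $k-1$ edges per vertex. Therefore $e(G)\le(2k-1)(n-|Z|)$. ∎

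## 6. A further consequence

Hyde and Reed [4] proved that a graph contains every tree on $h$ vertices if it has minimum degree at least $\lfloor h/2\rfloor$ and maximum degree sufficiently large in terms of $h$. None of the proofs above uses this result. Combined with the Lemma, it gives the following.

**Corollary.** *For every tree $T$ of odd order $h\ge3$, we have $f(n,T)=\mathrm{ex}(n,T)$ for all large $n$.*

*Proof.* Stars are spiders, so assume that $T$ is not a star. Suppose that $e(N)>\mathrm{ex}(n,T)$, so that Section 2 applies. The proof of (F3) works with $p_1$ the second vertex of a longest path of $T$, and $s$ its number of leaf neighbours. With the Lemma, it shows that $u$ has $O(1)$ blue neighbours.

Let $G$ consist of the red NIM edges and all red edges at $u$. A copy of $T$ in $G$ would have an edge avoiding $u$, and that edge would be NIM. So $G$ is $T$-free. By the Lemma and (1), $e(G)\ge(h-2)n/2-O(1)$.

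Repeatedly deleting vertices of degree at most $(h-3)/2$ leaves at least $n/2-O(1)$ edges, and hence $\Omega(\sqrt n)$ vertices. Add back $u$ if it was deleted. The resulting subgraph has minimum degree at least $(h-1)/2$, and $u$ has degree $\Omega(\sqrt n)$ in it. This contradicts [4]. ∎
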